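\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A short proof of global well-posedness for the Kawahara equation in $H^{-7/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and Guo that the Kawahara equation is globally well-posed in $H^s(\R)$ for $s\geq -7/4$. At the endpoint, a dyadic decomposition of the low frequencies replaces the $\bar F^s$ space. In the I-method, one correction term is enough. Both steps rest on the same elementary bilinear $L^2$ estimate.
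\end{abstract}

\section{Introduction}

We consider real-valued solutions of the Kawahara equation
\begin{equation}\label{kawa}
u_t+\alpha u_{xxx}+\beta u_{xxxxx}+uu_x=0,\qquad u(x,0)=u_0(x),\qquad x,t\in\R,
\end{equation}
with $\alpha,\beta\in\R$, $\beta\ne0$. It is a model for capillary-gravity waves and for waves in plasmas \cite{Ka}. The substitution $u(x,t)=\beta v(x,\beta t)$ reduces it to the case $\beta=1$, which we assume from now on.

Local well-posedness in $H^s$ was obtained for $s>-1$ by Cui, Deng and Tao \cite{CDT}, for $s\ge-7/5$ by Wang, Cui and Deng \cite{WCD}, and for $s>-7/4$ by Chen, Li, Miao and Wu \cite{CLMW}. Yan and Li \cite{YL} proved global well-posedness for $s>-63/58$. Chen and Guo \cite{CG} proved local and global well-posedness for $s\ge-7/4$. Kato later reached $s\ge-2$ locally \cite{K1}, which is sharp, and $s\ge-38/21$ globally \cite{K2}.

Our aim is a simpler proof of the theorem of Chen and Guo. Their argument has two hard parts. The first is an $L^2_xL^\infty_t$ estimate for the low frequencies, in the space $\bar F^s$ of \cite{G}, which removes a logarithmic divergence in the $high\times high\to low$ interaction. The second is the I-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} with two correction terms. There one must divide a quartic multiplier $M_4$ by a resonance function that vanishes on three hyperplanes, bound the quotient by a long case analysis, and prove a five-linear estimate. Kato \cite{K2} uses the same two corrections in a more elaborate space.

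We avoid both parts. The logarithm disappears if the frequencies $|\xi|<1$ are decomposed dyadically and summed in $\ell^2$, like all the others. The second correction is unnecessary because the iteration only needs an energy increment $o(N^{-5})$ per unit time. A rough bound on $M_4$, with one use of the mean value theorem, already gives $N^{-11/2}$. No maximal function estimate is needed, and every estimate we use is proved below. The exponent $11/2$ is smaller than the $35/4$ of \cite{CG}. This affects the polynomial rate at which one can bound the growth of solutions, but not the theorems. We do not treat Kato's larger range.

As in \cite{CG}, we rescale. For $0<\lambda\le1$, the function $u_\lambda(x,t)=\lambda^4u(\lambda x,\lambda^5t)$ solves
\begin{equation}\label{scaled}
u_t+\mu u_{xxx}+u_{xxxxx}+uu_x=0,\qquad u(x,0)=\phi(x),
\end{equation}
with $\mu=\lambda^2\alpha$ and $\phi(x)=\lambda^4u_0(\lambda x)$. Here $\norm{\phi}_{H^{-7/4}}\le\lambda^{7/4}\norm{u_0}_{H^{-7/4}}$, so for small $\lambda$ the datum is small and $|\mu|\le1$. The classes $X^s_{\rm loc}(J)\subset C(J;H^s)$ in the following statements are defined at the end of this section.

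\begin{theorem}\label{thm:lwp}
For every $\rho>0$ there is $T>0$ such that \eqref{kawa} has a solution in $X^{-7/4}_{\rm loc}((-T,T))$ whenever $\norm{u_0}_{H^{-7/4}}\le\rho$. The solution map is Lipschitz from this ball to $C_b((-T,T);H^{-7/4})$. On any open interval $J$, two solutions in $X^{-7/4}_{\rm loc}(J)$ that agree at one time are equal.
\end{theorem}

\begin{theorem}\label{thm:gwp}
Let $s\ge-7/4$. For every $u_0\in H^s$, \eqref{kawa} has a unique solution in $X^s_{\rm loc}(\R)$. For every $T>0$, the solution map is Lipschitz from bounded subsets of $H^s$ to $C([-T,T];H^s)$.
\end{theorem}

The tools are known ones. Our spaces are Bourgain spaces \cite{B} with $\ell^1$ summation in the modulation, as in \cite{Ta,IK}. A dyadic splitting of the low frequencies, with other weights, also appears in \cite{IK}. Kato remarks in the introduction of \cite{K2} that a Besov-type Bourgain norm can replace $\bar F^s$; the norm he writes treats $|\xi|\les1$ as one block. The block-by-block analysis of the nonlinearity follows the pattern of \cite{T,CLMW,CG}. The cubic correction, and the grouping of the six terms of $M_4$ in pairs, come from \cite{CKSTT,CG}. Li and Wu \cite{LW} leave a part of $M_4$ uncorrected for the Benjamin equation, whereas we leave all of it.

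Section 2 contains the proof of Theorem \ref{thm:lwp}. Section 3 introduces the modified energy and bounds its multipliers. Theorem \ref{thm:gwp} is proved in Section 4.

\medskip
\noindent{\bf Notation and Definitions.}
Fix $s\ge-7/4$ and assume $|\mu|\le1$. Implicit constants may depend on $s$, but not on $\mu$, $\lambda$ or the parameter $N$ of Section 3. We put $\jb\xi=\max(1,|\xi|)$ and $\norm f_{H^s}=\norm{\jb\xi^s\wh f}_2$. The spatial and space-time Fourier transforms are $\wh f(\xi)$ and $\wt u(\xi,\tau)$. In these transforms and in $L^2$ norms we use the measures $dx/2\pi$ and $dt/2\pi$, so that $\wh{fg}=\wh f*\wh g$ and Plancherel's identity has no constant. With $D=-i\partial_x$, let
\[
\omega(\xi)=\mu\xi^3-\xi^5,\qquad W(t)=e^{it\omega(D)},\qquad \LL=\partial_t-i\omega(D).
\]
Then \eqref{scaled} reads $\LL u=-\frac12\partial_x(u^2)$. If $\xi_1+\xi_2+\xi_3=0$, the resonance function is
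\[
\Omega=\omega(\xi_1)+\omega(\xi_2)+\omega(\xi_3)=\xi_1\xi_2\xi_3\big(3\mu-5(\xi_1^2+\xi_1\xi_2+\xi_2^2)\big).
\]
Since $\xi_1^2+\xi_1\xi_2+\xi_2^2\ge\frac34\max_j\xi_j^2$, we have
\begin{equation}\label{res}
|\Omega|\sim\max_j|\xi_j|^4\,\min_j|\xi_j|\qquad\text{if }\max_j|\xi_j|\ge1.
\end{equation}

For $K\in2^{\Z}$ and $L\in\{1,2,4,\dots\}$, let $P_K$ and $Q_L$ be the sharp Fourier projections to $K\le|\xi|<2K$ and to $L\le\jb{\tau-\omega(\xi)}<2L$. Symbols such as $P_{\le K}$ and $Q_{\ge\Theta}$ denote the corresponding sums. Define
\[
\norm u_{B_\pm}=\sum_LL^{\pm1/2}\norm{Q_Lu}_2,
\]
\[
\norm u_{X^s}^2=\sum_{K\in2^\Z}\norm{\jb D^sP_Ku}_{B_+}^2,\qquad
\norm F_Y^2=\sum_{K\in2^\Z}\norm{\jb D^{-7/4}P_KF}_{B_-}^2,
\]
and $X=X^{-7/4}$. These norms depend only on the modulus of the space-time Fourier transform, and increase with it.

Put $\wh{f_\tau}(\xi)=\wt u(\xi,\tau+\omega(\xi))$. Fourier inversion and Cauchy--Schwarz give
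\begin{equation}\label{transfer}
u(t)=\int e^{it\tau}W(t)f_\tau\,d\tau,\qquad\int\norm{f_\tau}_2\,d\tau\les\norm u_{B_+}.
\end{equation}
Hence $B_+\subset C_b(\R;L^2)$ and $X^s\subset C_b(\R;H^s)$. We also have the local smoothing bound (cf.\ \cite{KPV})
\begin{equation}\label{smooth}
\norm u_{L^\infty_xL^2_t}\les\sum_K\min(K^{1/2},K^{-2})\norm{P_Ku}_{B_+}\les\norm u_X.
\end{equation}
For $K<1$ this is Bernstein's inequality. For $K\ge1$ it follows from \eqref{transfer} and Plancherel's identity in $t$, since $|\omega'(\xi)|\ge2\xi^4$ for $|\xi|\ge1$. Thus a product of two elements of $X$ is a locally integrable function, and the equation is understood in the sense of distributions.

For an open interval $J$, we write $u\in X^s_{\rm loc}(J)$ if $u$ agrees near each time in $J$ with an element of $X^s$. For \eqref{kawa} we use the same definitions with $\alpha$ in place of $\mu$. Scaling multiplies $\xi$ by $\lambda$ and $\tau-\omega(\xi)$ by $\lambda^5$, so it identifies the classes for \eqref{kawa} and \eqref{scaled}.

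\section{L.W.P. in $H^{-7/4}$}

We begin with the linear theory. Fix a real $\psi(t)\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$.

\begin{proposition}[Linear estimates]\label{prop:lin}
(a) There is a bounded linear map $S:H^{-7/4}\times Y\to X$ such that $u=S(\phi,F)$ satisfies $u(0)=\phi$ and $\LL u=F$ for $|t|<2$. It commutes with Fourier multipliers in $x$ and preserves real-valuedness.

(b) For dyadic $\lambda\le1$ we have $\norm{\psi u_\lambda}_X\les\lambda^{7/4}\norm u_X$, where the norm on the left is formed with $\lambda^2\mu$ in place of $\mu$.
\end{proposition}

\begin{proof}
Splitting the sum over $L$ at $\Theta\ge1$ gives
\begin{equation}\label{interp}
\norm u_{B_+}\les\Theta^{1/2}\norm u_2+\Theta^{-1/2}\norm{\LL u}_2.
\end{equation}

(a) Let $V$ be obtained from $Q_{\ge2}F$ by dividing its Fourier transform by $i(\tau-\omega(\xi))$. Then $\norm{P_KV}_{B_+}\le\norm{P_KF}_{B_-}$. Set
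\[
S(\phi,F)=V+\psi(t)\Big(W(t)\big(\phi-V(0)\big)+\int_0^tW(t-t')Q_1F(t')\,dt'\Big).
\]
By \eqref{interp} with $\Theta=1$, the $P_K$ part of the second term has $B_+$ norm
\[
\les\norm{P_K\phi}_2+\norm{P_KV(0)}_2+\norm{P_KQ_1F}_2\les\norm{P_K\phi}_2+\norm{P_KF}_{B_-}.
\]
Multiply by $\jb K^{-7/4}$ and sum the squares.

(b) Suppose first that $u=Q_Lu$ and $\norm u_{B_+}=1$, and let $\Theta=\max(1,\lambda^5L)$. We have $\norm{u_\lambda}_2=\lambda L^{-1/2}$ and $\norm{u_\lambda}_{L^\infty_tL^2_x}\les\lambda^{7/2}$. Therefore, with $\LL$ now formed with $\lambda^2\mu$,
\[
\norm{\psi u_\lambda}_2+\norm{\psi'u_\lambda}_2\les\lambda^{7/2}\Theta^{-1/2},\qquad
\norm{\LL u_\lambda}_2\les\lambda^6L^{1/2}\le\lambda^{7/2}\Theta^{1/2}.
\]
So \eqref{interp} gives $\norm{\psi u_\lambda}_{B_+}\les\lambda^{7/2}$. For general $u$, summing over $L$ gives $\norm{P_{\lambda K}(\psi u_\lambda)}_{B_+}\les\lambda^{7/2}\norm{P_Ku}_{B_+}$. Finally, use $\jb{\lambda K}\ge\lambda\jb K$.
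\end{proof}

For a symbol $p(\xi_1,\xi_2)$, define the bilinear operator $\Pi_p$, acting at each fixed time, by
\[
\Pi_p(f,g)(x)=\iint e^{ix(\xi_1+\xi_2)}p(\xi_1,\xi_2)\wh f(\xi_1)\wh g(\xi_2)\,d\xi_1d\xi_2 .
\]
The gain in a product of two waves is measured by
\[
d(\xi_1,\xi_2)=h^{3/4}+h^{3/2}\big||\xi_1|-|\xi_2|\big|^{1/2},\qquad h=\max(|\xi_1|,|\xi_2|).
\]
The change of variables in the next lemma is standard; see \cite{Gr,LW}.

\begin{lemma}\label{lem:L2}
Let $u_j=P_{K_j}u_j$ and $\norm{u_j}_{B_+}\le1$ for $j=1,2$.

(a) If $|p|\le1$, and one of $\xi_1$, $\xi_2$, $\xi_1+\xi_2$, $\xi_1-\xi_2$ is $O(\theta)$ on the support of $p$, then $\norm{\Pi_p(u_1,u_2)}_2\les\theta^{1/2}$.

(b) If $|p|\les d$, then $\norm{\Pi_p(u_1,u_2)}_2\les1$.
\end{lemma}

\begin{proof}
(a) Either $\xi=\xi_1+\xi_2$ lies in an interval of length $O(\theta)$, or $\xi_1$ does for each fixed $\xi$. In both cases Cauchy--Schwarz gives $\norm{\Pi_p(f,g)}_2\les\theta^{1/2}\norm f_2\norm g_2$. Now use $B_+\subset L^\infty_tL^2_x\cap L^2_{x,t}$.

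(b) Let $K=\max(K_1,K_2)$. If $K<1$, apply (a) with $\theta=1$. Let $K\ge1$. Where $||\xi_1|-|\xi_2||\le K^{-3/2}$ we have $d\les K^{3/4}$, and (a) applies with $\theta=K^{-3/2}$ on each of the two strips. Elsewhere $d^2\les|\mathcal J|$, where
\[
\mathcal J=\omega'(\xi_1)-\omega'(\xi_2)=(\xi_1^2-\xi_2^2)\big(3\mu-5(\xi_1^2+\xi_2^2)\big).
\]
We may thus assume $|p|^2\les|\mathcal J|$. The map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\omega(\xi_1)+\omega(\xi_2))$ has Jacobian $|\mathcal J|$. It is at most four-to-one off the line $\xi_1+\xi_2=0$, because $\omega(\xi_1)+\omega(\xi-\xi_1)$ has degree four in $\xi_1$ when $\xi\ne0$. Changing variables and using Plancherel's identity in $(x,t)$, we get
\[
\norm{\Pi_p(W(t)f,W(t)g)}_2^2\les\iint\frac{|p|^2}{|\mathcal J|}|\wh f(\xi_1)|^2|\wh g(\xi_2)|^2\,d\xi_1d\xi_2\les\norm f_2^2\norm g_2^2 .
\]
The claim follows from \eqref{transfer} and Minkowski's inequality.
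\end{proof}

Call $R=r(D)$ \emph{admissible} if $r\ge1$ is even, nondecreasing in $|\xi|$, and satisfies $r(2\xi)\le2^{12+|s|}r(\xi)$. These weights let us treat higher regularity and the operator $I$ at the same time.

\begin{proposition}[Bilinear estimate]\label{prop:bil}
For every admissible $R$,
\[
\norm{R\partial_x(uv)}_Y\les\norm{Ru}_X\norm v_X+\norm u_X\norm{Rv}_X .
\]
\end{proposition}

\begin{proof}
By density and \eqref{smooth}, we may assume that $u$ and $v$ have finitely many nonzero pieces $P_KQ_Lu$, $P_KQ_Lv$. We may also assume $\wt u,\wt v\ge0$. Since $r(\xi_1+\xi_2)\les r(\xi_1)+r(\xi_2)$, it is then enough to treat $r=1$.

Put $u_1=P_{K_1}u$, $u_2=P_{K_2}v$ and $w=P_{K_0}(u_1u_2)$. Let $H$ and $M$ be the largest and smallest of $K_0,K_1,K_2$. The frequencies involved satisfy $\xi_0+\xi_1+\xi_2=0$ and $K_j\le|\xi_j|<2K_j$. So $w=0$ unless the middle one of the $K_j$ is at least $H/2$, and each pair $(H,M)$ comes from boundedly many triples. With $b=\norm{u_1}_{B_+}\norm{u_2}_{B_+}$, Lemma \ref{lem:L2}(a) gives
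\begin{equation}\label{b0}
\norm w_{B_-}\les\norm w_2\les M^{1/2}b.
\end{equation}

Now let $H\ge2$. For $\{i,j,k\}=\{0,1,2\}$ we have
\[
d(\xi_i,\xi_j)\ges d_k:=
\begin{cases}
H^{3/4},&M>H/8,\\
H^{3/2}K_k^{1/2},&M\le H/8.
\end{cases}
\]
Indeed, if $M\le H/8$, then $||\xi_i|-|\xi_j||$ equals $|\xi_k|$ when $K_k=M$, and is at least $H/4$ otherwise. Let $\Theta=cH^4M$ with $c>0$ small. By Lemma \ref{lem:L2}(b),
\begin{equation}\label{b1}
\norm{Q_{\ge\Theta}w}_{B_-}\les\Theta^{-1/2}\norm w_2\les\Theta^{-1/2}d_0^{-1}b.
\end{equation}
The three modulations $\tau_j-\omega(\xi_j)$ add up to $-\Omega$, so by \eqref{res} they cannot all be smaller than $2\Theta$ in modulus. Hence, if $L<\Theta$, $z=P_{K_0}Q_Lz$ and $\norm z_{B_+}=L^{1/2}\norm z_2=1$, then
\begin{align*}
\Big|\iint zw\,dxdt\Big|
&\les\norm{Q_{\ge\Theta}u_1}_2\norm{P_{K_1}(zu_2)}_2+\norm{Q_{\ge\Theta}u_2}_2\norm{P_{K_2}(z\,Q_{<\Theta}u_1)}_2\\
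&\les\Theta^{-1/2}(d_1^{-1}+d_2^{-1})\,b,
\end{align*}
again by Lemma \ref{lem:L2}(b). By duality this bounds $L^{-1/2}\norm{Q_Lw}_2$. There are $O(\log H)$ values $L<\Theta$, so
\begin{equation}\label{b2}
\norm{Q_{<\Theta}w}_{B_-}\les\Theta^{-1/2}(d_1^{-1}+d_2^{-1})\,b\log H.
\end{equation}

The derivative and the Sobolev weights contribute the factor $K_0\big(\jb{K_1}\jb{K_2}/\jb{K_0}\big)^{7/4}$. Thus \eqref{b0}--\eqref{b2} bound the $Y$ norm of each term in the following table by $C\gamma\norm u_X\norm v_X$. In the last three rows $H\ge2$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\text{frequencies}&\text{term}&\gamma\\ \hline
H\le1&\partial_xw&HM^{1/2}\\
M>H/8&\partial_xw&H^{-1/2}\log H\\
\min(K_1,K_2)=M\le H/8&\partial_xw&\jb M^{7/4}\min\big(HM^{1/2},\,H^{-5/2}M^{-1}\log H\big)\\
K_0=M\le H/8&\partial_xQ_{<\Theta}w&M^{1/2}\jb M^{-7/4}H^{-1/2}\log H
\end{array}
\]
In every row $\sum_{H,M}\gamma<\infty$. In the third row, splitting at $M=H^{-7/3}$ and $M=1$ shows that $\sum_M\gamma\les H^{-1/6}\log H$.

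Only $\partial_xQ_{\ge\Theta}w$ with $K_0=M\le H/8$ remains, and here we use orthogonality. Fix $K_1\sim K_2\sim H$. The symbol $p=H^{3/2}|\xi_1+\xi_2|^{1/2}1_{|\xi_1+\xi_2|<H/4}$ is $O(d)$ at the frequencies of $u_1,u_2$. The first inequality in \eqref{b1} and Lemma \ref{lem:L2}(b) give
\begin{align*}
\Big\|\sum_{M\le H/8}\partial_xQ_{\ge cH^4M}P_M(u_1u_2)\Big\|_Y^2
&\les\sum_{M\le H/8}\frac{M^2}{H^4M}\norm{P_M(u_1u_2)}_2^2\\
&\les H^{-7}\norm{\Pi_p(u_1,u_2)}_2^2\les\norm{u_1}_X^2\norm{u_2}_X^2 .
\end{align*}
Take square roots and sum over $K_1\sim K_2$ by Cauchy--Schwarz.
\end{proof}

\begin{proposition}[Small data]\label{prop:small}
There is $\epsilon_0>0$ such that, whenever $\norm\phi_{H^{-7/4}}\le\epsilon_0$, some real $u\in X$ solves \eqref{scaled} for $|t|<2$. If $u,u'$ correspond to $\phi,\phi'$, and $R$ is admissible with $R\phi,R\phi'\in H^{-7/4}$, then
\begin{align}
\norm{Ru}_X&\les\norm{R\phi}_{H^{-7/4}},\label{pers}\\
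\norm{R(u-u')}_X&\les\big(1+\norm{R\phi}_{H^{-7/4}}+\norm{R\phi'}_{H^{-7/4}}\big)\norm{R(\phi-\phi')}_{H^{-7/4}}.\label{lip}
\end{align}
\end{proposition}

\begin{proof}
Let $\Phi(u)=S(\phi,-\frac12\partial_x(u^2))$. By Propositions \ref{prop:lin}(a) and \ref{prop:bil},
\[
\norm{R\Phi(u)}_X\le C\norm{R\phi}_{H^{-7/4}}+C\norm u_X\norm{Ru}_X,
\]
and $\Phi$ is a contraction of the ball $\norm u_X\le2C\epsilon_0$ if $\epsilon_0$ is small. The iterates starting from $0$ satisfy $\norm{Ru}_X\le2C\norm{R\phi}_{H^{-7/4}}$. By Fatou's lemma so does the fixed point, which is \eqref{pers}. The same propositions give
\[
\norm{R(u-u')}_X\les\norm{R(\phi-\phi')}_{H^{-7/4}}+\epsilon_0\norm{R(u-u')}_X+\norm{R(u+u')}_X\norm{u-u'}_X .
\]
Using this first with $r=1$ and then with general $r$ proves \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
Existence and Lipschitz dependence follow from Proposition \ref{prop:small} by scaling. For uniqueness, the set of times at which two solutions agree is closed, so we need only show that it is open. After scaling and translating, let $u,v\in X$ solve \eqref{scaled} near $t=0$ with the same datum. For small dyadic $\lambda$, the functions $u_\lambda,v_\lambda$ solve the rescaled equation for $|t|<2$.

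Let $\eta$ be the infimum of $\norm w_X$ over all $w$ equal to $u_\lambda-v_\lambda$ for $|t|<2$. If $w$ is such a function, then so is
\[
S\big(0,-\tfrac12\partial_x(\psi\,(u_\lambda+v_\lambda)\,w)\big),
\]
by uniqueness for the linear equation in $C_tH^{-7/4}$. Propositions \ref{prop:lin} and \ref{prop:bil} give $\eta\les\lambda^{7/4}\norm{u+v}_X\,\eta$. Hence $\eta=0$ for small $\lambda$.
\end{proof}

\section{The modified energy}

Let $N\ge100$ and
\[
m(\xi)=\jb{\xi/N}^{-7/4},\qquad I=m(D),\qquad g(\xi)=\xi\,m(\xi)^2.
\]
The function $g$ is odd and Lipschitz, equals $\xi$ on $[-N,N]$, and satisfies $|g|\le N$ and $|g'|\les m^2$ almost everywhere. Null sets of frequencies are ignored below. For a multiplier $p$, write
\[
\Lambda_k(p;f)=\int_{\xi_1+\dots+\xi_k=0}p(\xi_1,\dots,\xi_k)\prod_{j=1}^k\wh f(\xi_j)\,d\xi_1\cdots d\xi_{k-1}.
\]
On $\xi_1+\xi_2+\xi_3=0$ put $M_3=g(\xi_1)+g(\xi_2)+g(\xi_3)$ and $\sigma_3=M_3/\Omega$. Both vanish unless $\max_j|\xi_j|>N$. The modified energy is
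\[
E(f)=\norm{If}_2^2-\tfrac13\Lambda_3(\sigma_3;f).
\]
It is real for real $f$, since $\sigma_3$ is real and even.

\begin{proposition}\label{prop:E}
Let $a$ and $b$ be the largest and smallest of $|\xi_1|,|\xi_2|,|\xi_3|$. Then
\begin{equation}\label{sigma}
|\sigma_3|\les a^{-4}m(b)^2\,1_{a>N}.
\end{equation}
Moreover, $E$ is continuous on $H^{-7/4}$ and $\big|E(f)-\norm{If}_2^2\big|\les\norm{If}_2^3$.
\end{proposition}

\begin{proof}
Suppose $|\xi_3|=b$. Then $\xi_1$ and $-\xi_2$ have the same sign, have modulus at least $b$, and differ by $b$. Hence $|M_3|\le|g(\xi_1)-g(-\xi_2)|+|g(\xi_3)|\les b\,m(b)^2$, and \eqref{sigma} follows from \eqref{res}. For $a>N$ we have $a^{-4}\le N^{-4}m(a)^2$, so
\[
|\sigma_3|\les N^{-4}\big(m(\xi_1)+m(\xi_2)+m(\xi_3)\big)\,m(\xi_1)m(\xi_2)m(\xi_3).
\]
By the inequalities of Young and Cauchy--Schwarz, the trilinear form with symbol $\sigma_3$ is bounded by $CN^{-4}\norm m_2\prod_j\norm{If_j}_2$. Since $\norm m_2\sim N^{1/2}$, both remaining claims follow.
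\end{proof}

We next compute the derivative of $E$. Let $q(\xi_1,\xi_2)=\xi_3\,\sigma_3(\xi_1,\xi_2,\xi_3)$, where $\xi_3=-\xi_1-\xi_2$. Explicitly,
\begin{equation}\label{q}
q(\xi_1,\xi_2)=\frac{g(\xi_1)+g(\xi_2)-g(\xi_1+\xi_2)}{\xi_1\xi_2\big(3\mu-5(\xi_1^2+\xi_1\xi_2+\xi_2^2)\big)}.
\end{equation}
This function is bounded and symmetric, and $q(-\xi_1,-\xi_2)=-q(\xi_1,\xi_2)$. A real solution $u\in C_tH^{10}$ of \eqref{scaled} lies in $C^1_tH^5$ and satisfies $\partial_t\wh u=i\omega\wh u-\frac i2\xi\,\wh u*\wh u$. Therefore
\begin{align*}
\frac d{dt}\norm{Iu}_2^2&=i\Lambda_3(g(\xi_3);u)=\frac i3\Lambda_3(M_3;u),\\
\frac d{dt}\Lambda_3(\sigma_3;u)&=i\Lambda_3(M_3;u)-\frac{3i}2\Lambda_4(q(\xi_1,\xi_2);u).
\end{align*}
The cubic terms cancel in $E$, and symmetrization gives
\begin{equation}\label{dE}
\frac d{dt}E(u)=\frac i{12}\Lambda_4(M_4;u),\qquad M_4=\sum_{1\le j<k\le4}q(\xi_j,\xi_k).
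\end{equation}
We compare $M_4$ with the gain from two applications of Lemma \ref{lem:L2}.

\begin{proposition}\label{prop:M4}
Let $\xi_1+\dots+\xi_4=0$ and $a=|\xi_1|\ge|\xi_2|\ge|\xi_3|\ge|\xi_4|$. Then $M_4=0$ unless $a>N/2$, and
\[
|M_4|\les N^{-11/2}a^{-1/4}\,d(\xi_1,\xi_3)\,d(\xi_2,\xi_4)\prod_{j=1}^4m(\xi_j).
\]
\end{proposition}

\begin{proof}
Let $|x|\ge|y|$. Then $q(x,y)=0$ unless $|x|>N/2$, which proves the first claim. If $|x|>N/2$, the numerator of $q(x,y)$ in \eqref{q} is $O(\min(|y|,N))$ and the denominator has size $|x|^3|y|$. Thus
\begin{equation}\label{crude}
|q(x,y)|\les N^{-3}\jb{x/N}^{-3}\jb{y/N}^{-1}\le N^{-3}m(x)m(y).
\end{equation}

Put $a_j=|\xi_j|$. We may assume that the $a_j$ are distinct and that $\xi_1=a>N/2$. Since the frequencies sum to zero, $\xi_2$ and $\xi_3$ are negative, $a_2\ge a/3$, and
\begin{equation}\label{gap}
a_1-a_3=a_2-\xi_4\ge a_2-a_4 .
\end{equation}
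Let $Z$ be $|M_4|$ divided by $d(\xi_1,\xi_3)d(\xi_2,\xi_4)\prod_jm(\xi_j)$. We will use $1/m(\xi_j)\le1/m(a)\sim(a/N)^{7/4}$.

\smallskip
{\bf Case 1.} $a_4\le a_2/2$. By \eqref{gap} both factors $d$ are $\ges a^2$. So \eqref{crude} gives
\[
Z\les N^{-3}\,a^{-4}\,(a/N)^{7/2}=N^{-13/2}a^{-1/2}.
\]

{\bf Case 2.} $a_4>a_2/2$ and $\xi_4<0$. Then $a_1=a_2+a_3+a_4$, and all the $|\xi_j|$ and $|\xi_j+\xi_k|$ are comparable to $a$. So \eqref{sigma} gives $|M_4|\les a^{-3}m(a)^2$. Since $d(\xi_1,\xi_3)\ges a^2$ and $d(\xi_2,\xi_4)\ges a^{3/4}$,
\[
Z\les a^{-3}\,a^{-11/4}\,(a/N)^{7/2}=N^{-7/2}a^{-9/4}.
\]

{\bf Case 3.} $a_4>a_2/2$ and $\xi_4>0$. Let $\delta=a_1-a_3=a_2-a_4$. The $a_j$ lie in $[a/6,a]$ and differ by at most $2\delta$, and $d(\xi_1,\xi_3)d(\xi_2,\xi_4)\ges a^3\delta$. As $q$ is odd,
\begin{align*}
M_4={}&[q(\xi_1,\xi_2)-q(-\xi_3,-\xi_4)]+[q(\xi_1,\xi_3)-q(-\xi_2,-\xi_4)]\\
&+[q(\xi_1,\xi_4)-q(-\xi_2,-\xi_3)].
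\end{align*}
The two points in each bracket lie in the same quadrant. They are joined by a segment of length $O(\delta)$ on which $x+y$ is constant and $|x|,|y|\in[a/6,a]$. Along it the numerator of $q(x,y)$ is $O(N)$, with derivative $g'(x)-g'(y)=O(N/a)$. The denominator has size $a^4$, with derivative $O(a^3)$. Hence $|M_4|\les Na^{-5}\delta$, and
\[
Z\les Na^{-5}\,a^{-3}\,(a/N)^7=N^{-6}a^{-1}.
\]

Since $a>N/2$, in all three cases $Z\les N^{-11/2}a^{-1/4}$.
\end{proof}

\section{G.W.P. of the Kawahara equation on $\R$}

The weight $r(\xi)=\jb\xi^{7/4}m(\xi)=\min(\jb\xi,N)^{7/4}$ is admissible, and $\norm\phi_{H^{-7/4}}\le\norm{I\phi}_2$. So if $\norm{I\phi}_2\le\epsilon_0$, the solution of Proposition \ref{prop:small} satisfies
\begin{equation}\label{Iloc}
\sup_t\norm{Iu(t)}_2\les\norm{Iu}_{X^0}\les\norm{I\phi}_2,
\end{equation}
uniformly in $N$. We control averages of $E$ over unit intervals, which avoids sharp cutoffs in time.

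\begin{proposition}[Almost conservation]\label{prop:acl}
If $\norm{I\phi}_2\le\epsilon_0$ and $|t_*|<1$, then
\[
\Big|\int_{t_*}^{t_*+1}E(u(t))\,dt-\int_{t_*-1}^{t_*}E(u(t))\,dt\Big|\les N^{-11/2}\norm{I\phi}_2^4 .
\]
\end{proposition}

\begin{proof}
By \eqref{lip} and the continuity of $E$, we may truncate $\wh\phi$ and assume $\phi\in H^{10}$. Then $u\in X^{10}$ by \eqref{pers}, and \eqref{dE} holds for $|t|<2$. Let $\chi(t)=\max(0,1-|t-t_*|)$, so that $\norm{\wh\chi}_1\les1$. Integrating by parts, we see that the quantity to be estimated is
\[
\frac1{12}\Big|\int\chi(t)\,\Lambda_4(M_4;u(t))\,dt\Big|.
\]
Define $v$ by $\wt v=m|\wt u|$, and let $F_K\ge0$ be the space-time Fourier transform of $\Pi_d(P_{\le K}v,P_{\le K}v)$. Write the last integral in terms of $\wt u$ and take absolute values inside. By symmetry we may order the frequencies as in Proposition \ref{prop:M4}. Pair $\xi_1$ with $\xi_3$ and $\xi_2$ with $\xi_4$. The region $K\le|\xi_1|<2K$ contributes only if $K>N/4$, and then it contributes
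\begin{align*}
&\les N^{-11/2}K^{-1/4}\iiint|\wh\chi(\tau+\tau')|\,F_K(\xi,\tau)F_K(-\xi,\tau')\,d\xi d\tau d\tau'\\
&\les N^{-11/2}K^{-1/4}\norm{F_K}_2^2 .
\end{align*}
At these frequencies $d\les K^2$, so the two parts of Lemma \ref{lem:L2} give
\[
\norm{F_K}_2\les\sum_{K_1,K_2\le K}\min\big(1,K^2\min(K_1,K_2)^{1/2}\big)\norm v_{X^0}^2\les(\log K)^2\norm{Iu}_{X^0}^2 .
\]
Since $\sum_{K\ge2}K^{-1/4}(\log K)^4<\infty$, the result follows from \eqref{Iloc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
Uniqueness is contained in Theorem \ref{thm:lwp}. By the symmetry $u(x,t)\mapsto u(-x,-t)$, it is enough to consider positive times. Fix $T,\rho\ge1$ and let $\norm{u_0}_{H^s}\le\rho$. Let $\epsilon>0$ be small, depending only on $s$. Since $m(\lambda\xi)\le(N/\lambda)^{7/4}\jb\xi^{-7/4}$, the datum $\phi(x)=\lambda^4u_0(\lambda x)$ satisfies $\norm{I\phi}_2\le(\lambda N)^{7/4}\rho$. Take $\lambda=(\epsilon^2/\rho)^{4/7}N^{-1}$. For $N$ large in terms of $\epsilon,\rho,T,\alpha$, we then have
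\begin{equation}\label{choice}
\norm{I\phi}_2\le\epsilon^2,\qquad|\mu|=\lambda^2|\alpha|\le1,\qquad\lambda^{-5}T\le N^{11/2}.
\end{equation}

Let $u$ now denote the solution of \eqref{scaled}, and put $A_n=\int_{n-1}^nE(u(t))\,dt$. We claim that for each integer $0\le n\le N^{11/2}$ there is $t_n\in(n-1,n]$ such that $u$ exists on $(-2,t_n+2)$ and
\[
\norm{Iu(t_n)}_2\le\epsilon,\qquad A_n\le C\epsilon^4(1+nN^{-11/2}),
\]
where $C$ depends only on $s$. For $n=0$, take $t_0=0$ and use \eqref{choice}, \eqref{Iloc} and Proposition \ref{prop:E}.

Assume the claim for $n$. Since $[n-1,n+1]\subset(t_n-2,t_n+2)$, we may apply \eqref{Iloc} and Proposition \ref{prop:acl} with initial time $t_n$. They give
\begin{equation}\label{step}
\sup_{|t-n|\le1}\norm{Iu(t)}_2\les\epsilon,\qquad A_{n+1}\le A_n+C\epsilon^4N^{-11/2}.
\end{equation}
By Proposition \ref{prop:E}, $\norm{Iu(t)}_2^2\le2E(u(t))$ on $[n,n+1]$. If $n+1\le N^{11/2}$, it follows that
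\[
\int_n^{n+1}\norm{Iu(t)}_2^2\,dt\le2A_{n+1}\le4C\epsilon^4\le\epsilon^2 .
\]
So $\norm{Iu(t_{n+1})}_2\le\epsilon$ for some $t_{n+1}\in(n,n+1]$. Proposition \ref{prop:small} and uniqueness extend $u$ to $(-2,t_{n+1}+2)$, and the claim is proved.

By \eqref{step}, $\norm{u(t)}_{H^{-7/4}}\le\epsilon_0$ for $0\le t\le N^{11/2}$. We can therefore apply Proposition \ref{prop:small} at each integer time in this range, with $r(\xi)=\jb\xi^{s+7/4}$. The number of steps is the same for all $u_0$ in the ball. Iterating \eqref{pers} shows that $u$ is of class $X^s_{\rm loc}$ and is bounded in $H^s$ on $[0,N^{11/2}]$, uniformly over the ball. Iterating \eqref{lip} then shows that $\phi\mapsto u\in C([0,N^{11/2}];H^s)$ is Lipschitz. By \eqref{choice}, undoing the scaling gives these statements for \eqref{kawa} on $[0,T]$. As $T$ and $\rho$ are arbitrary, the theorem follows.
\end{proof}

\end{document}
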